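# A short proof of the optimality of threshold policies in a dynamic matching market

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Reiman, Shah, Wein and Wu found the asymptotically optimal population and utility thresholds in a two-sided matching market with abandonment. Their proof uses fluid limits, a Skorokhod problem and an interchange of limits. We derive both of their main theorems from three stationary moment identities and one counting inequality. The same argument shows that, for heavy tails, the best utility threshold is asymptotically optimal among all arrival-only policies. One clause of the original light-tailed theorem is false for some correlated utilities. We prove that clause in exactly the cases where it is true, which include the i.i.d. case.

## 1. Model and results

We use the model of [1]. In the $n$th market, buyers and sellers arrive in independent Poisson streams, each of rate $\lambda n$. Each waiting agent abandons at rate $\eta$. An arrival who finds $k$ agents on the other side sees match utilities $V_1,\dots,V_k\ge0$, possibly correlated. Their maximum is $M(k)$, and $M(0)=0$. As in [1], we assume throughout:

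**(A1)** Given the past, $M(k)$ has a law $F_k$ that depends only on $k$ and is stochastically nondecreasing in $k$.

**(A2)** The function $m(x)=EM(\lceil x\rceil)$ is regularly varying with index $\alpha\in[0,1)$. That is, $m(tx)/m(t)\to x^\alpha$ as $t\to\infty$, for every $x>0$.

Theorem 2 also assumes:

**(A3)** $\alpha>0$ and $M(n)/m(n)\Rightarrow X$, where $P(X\le t)=\exp(-\kappa t^{-1/\alpha})$ and $\kappa$ is chosen so that $EX=1$.

A policy is *arrival-only* if every match is made at the arrival time of one of its two agents. It may be randomized and may depend on the history, but not on the future. Its *utility rate* is $\limsup_{t\to\infty}t^{-1}E[\text{utility collected by time }t]$, starting from an empty market. Let $\mathrm{OPT}_n$ be the supremum of this rate over arrival-only policies.

We study two families of policies.

- The *population threshold* $z>0$ matches an arrival to its best mate if and only if $k\ge z$. Its rate is $U_n^p(z)$. (Threshold $0$ gives the same policy as threshold $1$.)
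- The *utility threshold* $c\ge0$ matches an arrival to its best mate if and only if $M(k)>c$. Its rate is $U^u_n(c)$.

**Theorem 1.**

(i) *Let $\alpha=0$. There are thresholds $z_n=o(n)$ with $m(z_n)\sim m(n)$, and every such sequence satisfies*
$$U_n^p(z_n)\sim\lambda n\,m(n).$$
*If the utilities are i.i.d., then $U_n^p(z_n)\sim \mathrm{OPT}_n$. In general, $U_n^p(z_n)\sim \mathrm{OPT}_n$ if and only if*
$$M(n)/m(n)\to1\quad\text{in probability.}\tag{C}$$

(ii) *Let $\alpha\in(0,1)$ and $z_*=\frac{\lambda\alpha}{\eta(1+\alpha)}$. For every sequence of thresholds $z_n$,*
$$\limsup_{n\to\infty}\frac{U_n^p(z_n)}{n\,m(n)}\le\lim_{n\to\infty}\frac{U_n^p(z_*n)}{n\,m(n)}=\lambda z_*^\alpha\Big(1-\frac{\eta z_*}{\lambda}\Big).$$

**Theorem 2.** *Assume (A3). For $0<x<\lambda/\eta$, put*
$$\tau(x)=\ln\frac{2\lambda}{\lambda+\eta x},\qquad v(x)=\Big(\frac{\kappa x}{\tau(x)}\Big)^{\alpha}.$$
*The equation*
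$$\frac{\eta\,x^{1-\alpha}v(x)}{2\lambda\alpha\kappa^\alpha}=\int_0^{\tau(x)}t^{-\alpha}e^{-t}\,dt\tag{1}$$
*has a unique solution $x_*\in(0,\lambda/\eta)$, and*
$$\lim_{n\to\infty}\frac{U_n^u\big(v(x_*)m(n)\big)}{n\,m(n)}=\lim_{n\to\infty}\frac{\mathrm{OPT}_n}{n\,m(n)}=2\lambda x_*^\alpha\,E\big[X;\ X\ge v(x_*)/x_*^\alpha\big].$$

## 2. Previous work and what is new

Apart from the two differences listed below, these are Theorems 1 and 2 of [1]. We follow the statements and numbering of the arXiv version, and do not treat its later sections on unbalanced markets and batching.

The proof in [1] is the only one I know. For population thresholds it derives a reflected fluid limit through martingale estimates. It solves the resulting Skorokhod problem by Picard iteration and Gronwall's inequality, and then interchanges the limits $n\to\infty$ and $t\to\infty$. For utility thresholds it proves a second fluid limit, with a separate Poisson representation and tightness argument.

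**The new proof** has no process-level limit and uses no result of [1]. Its starting point is that the imbalance between buyers and sellers jumps at rates that do not involve the policy. This gives one stationary variance bound for both families of policies (Lemma 1). The bound needs monotonicity but no continuity, so the discontinuity that leads to the Skorokhod problem causes no difficulty. The upper bounds on $\mathrm{OPT}_n$ come from counting agents (Lemma 3).

**The statements** differ from [1] in two ways.

1. Theorem 2 is stronger. In [1] the threshold is shown to be optimal only among utility thresholds.
2. The optimality clause of Theorem 1(i) is asserted in [1] without (C). In that generality it is false: Section 6 gives an example satisfying (A1) and (A2) in which it fails by a factor of two. Since (C) is necessary, no true case of the original theorem is lost.

**Credit for the tools.** Setting the stationary drift of a quadratic function to zero is a standard queueing method; see Eryilmaz and Srikant [2]. Akbarpour, Li and Oveis Gharan [3] and Kakimura and Zhu [4] prove concentration of pool sizes from balance equations in random-compatibility markets. The inequality $y\le c+(y-c)^+$ is the usual device in prophet inequalities; see Samuel-Cahn [5]. Upper bounds from flow conservation and dual prices are standard in dynamic matching; see, for example, He, Wei and Xu [6].

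## 3. Three lemmas

### The steady state

Call a policy *monotone* if an arrival who finds $k$ possible mates is matched with probability $p(k)$, given the past, where $p$ is nondecreasing and $p(0)=0$. Population thresholds have $p(k)=\mathbf 1\{k\ge z\}$. Utility thresholds have $p(k)=P(M(k)>c)$, which is nondecreasing by (A1).

Under a monotone policy, the numbers of waiting buyers and sellers form a Markov chain. Their sum is bounded by the $M/M/\infty$ queue in which every agent stays until its patience expires. So the chain is positive recurrent on the states reachable from $(0,0)$. Its stationary law is unique, hence symmetric, and has finite moments of all orders. Utility rates are stationary expectations, by the renewal–reward theorem. Let $(B,S)$ have the stationary law.

**Lemma 1.** *Let $\rho=\lambda n/\eta$. Under every monotone policy,*
$$EB=\rho\,\big(1-2Ep(B)\big),\qquad \operatorname{Var}B\le\rho+\rho\sqrt{2\rho}.$$

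*Proof.* Measure time in units of $1/\eta$. Then $B$ jumps up and down by one at the respective rates
$$r_+=\rho\,(1-p(S)),\qquad r_-=B+\rho\,p(B),$$
and symmetrically for $S$. The rates grow at most linearly and all moments are finite, so every polynomial in $(B,S)$ has mean drift zero. We use this three times.

*The drift of $B$* gives $Er_+=Er_-$. By symmetry, this is the first claim. In particular $EB\le\rho$.

*The drift of $D^2$, where $D=B-S$.* A buyer's arrival raises $D$ by one whether or not the buyer is matched, and so does a seller's abandonment. Thus $D$ jumps up at rate $\rho+S$ and down at rate $\rho+B$. Hence
$$0=E\big[(\rho+S)(1+2D)+(\rho+B)(1-2D)\big]=2\rho+2EB-2ED^2,$$
so $ED^2\le2\rho$.

*The drift of $(B-EB)^2$* gives $2\operatorname{Cov}(B,\,r_--r_+)=E(r_++r_-)=2Er_+\le2\rho$. That is,
$$\operatorname{Var}B+\rho\operatorname{Cov}(B,p(B))+\rho\operatorname{Cov}(B,p(S))\le\rho .$$
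A random variable has nonnegative covariance with any nondecreasing function of itself. So $\operatorname{Cov}(B,p(B))\ge0$ and, since $ED=0$,
$$\operatorname{Cov}(B,p(S))=\operatorname{Cov}(S,p(S))+E[D\,p(S)]\ge-E|D|\ge-\sqrt{2\rho}.\qquad\blacksquare$$

For a sequence of monotone policies $p_n$, write $x_n=EB_n/n$ and $q_n=Ep_n(B_n)$. Lemma 1 gives
$$2\lambda q_n=\lambda-\eta x_n,\qquad 0\le x_n\le\lambda/\eta,\qquad E|B_n/n-x_n|\to0.\tag{2}$$

### Passing to the limit

Fix $\beta\in(\alpha,1)$. The next lemma collects three routine facts. Parts (b) and (c) also hold along subsequences.

**Lemma 2.**

(a) *For all large $n$ and all $k$, we have $m(k)/m(n)\le1+(2k/n)^\beta$.*

(b) *If $\alpha>0$ and $k_n/n\to x\in[0,\infty)$, then $m(k_n)/m(n)\to x^\alpha$.*

(c) *Suppose that $x_n\to x$, that $|\varphi_n(k)|\le A(1+k/n)$ for a constant $A$, and that $\varphi_n(k_n)\to a$ whenever $k_n/n\to x$. Then $E|\varphi_n(B_n)-a|\to0$.*

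*Proof.* (a) By (A1), $m$ is nondecreasing, which settles $k\le n$. By (A2), $m(2t)\le2^\beta m(t)$ for large $t$. So if $2^{j-1}n<k\le2^jn$ with $j\ge1$, then $m(k)/m(n)\le2^{j\beta}\le(2k/n)^\beta$.

(b) For large $n$, the value $m(k_n)$ lies between $m((x-\varepsilon)^+n)$ and $m((x+\varepsilon)n)$. Apply (A2) and let $\varepsilon\downarrow0$.

(c) For each $\varepsilon>0$ there is a $\delta>0$ such that $|\varphi_n(k)-a|\le\varepsilon$ whenever $n$ is large and $|k/n-x|\le\delta$. Otherwise some sequence $k_n$ would violate the hypothesis. By (2), $B_n/n\to x$ in $L^1$. Hence $\varphi_n(B_n)\to a$ in probability, and the growth bound gives uniform integrability. $\blacksquare$

We also use the following consequence of $(y-v)^+=y-\min(y,v)$. For nonnegative random variables and $v>0$,
$$Y_n\Rightarrow Y\ \text{ and }\ EY_n\to EY<\infty\quad\text{imply}\quad E(Y_n-v)^+\to E(Y-v)^+.\tag{3}$$

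### An upper bound for all policies

Fix $v>0$ and define
$$L_n(k)=v\Big(\lambda-\frac{\eta k}{n}\Big)+2\lambda\,E\Big(\frac{M(k)}{m(n)}-v\Big)^+ .$$
The next lemma says that, after scaling, the utility threshold $v\,m(n)$ earns the average of $L_n$, and no policy earns more than its maximum.

**Lemma 3.** *There is an integer $K=K(v)$ such that, for all large $n$,*
$$\frac{\mathrm{OPT}_n}{n\,m(n)}\le\max_{0\le k\le Kn}L_n(k).$$
*Under the utility threshold $v\,m(n)$,*
$$\frac{U_n^u(v\,m(n))}{n\,m(n)}=EL_n(B_n).$$

*Proof.* Put $c=v\,m(n)$ and $g(k)=E(M(k)-c)^+$, so that
$$n\,m(n)L_n(k)=c(\lambda n-\eta k)+2\lambda n\,g(k).$$
Take any arrival-only policy, and let $B(r),S(r)$ be its populations at time $r$. Each match uses two agents who have arrived and not abandoned. So the expected number of matches by time $t$ is at most
$$\lambda nt-\frac\eta2\int_0^tE[B(r)+S(r)]\,dr.$$
A match earns at most $c+(M-c)^+$, where $M$ is the best utility seen by the arriving agent. By (A1), the sum of $(M-c)^+$ over *all* arrivals up to time $t$ has mean
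$$\lambda n\int_0^tE[g(B(r))+g(S(r))]\,dr.$$
The expected utility by time $t$ is therefore at most
$$n\,m(n)\int_0^t\tfrac12E\big[L_n(B(r))+L_n(S(r))\big]dr\le t\,n\,m(n)\sup_kL_n(k).$$
By Lemma 2(a),
$$L_n(k)-L_n(0)\le2\lambda\big(1+(2k/n)^\beta\big)-v\eta k/n.$$
Since $\beta<1$, this is negative once $k/n$ exceeds a constant $K$. This proves the first claim.

The utility threshold $c$ earns $c\,p_n(k)+g(k)$ on average from an arrival who finds $k$ mates. Its rate is thus $2\lambda n\big(c\,q_n+Eg(B_n)\big)$. Substituting $2\lambda q_n=\lambda-\eta x_n$ gives the second claim. $\blacksquare$

## 4. Proof of Theorem 1

For population thresholds $z_n$, we have $q_n=P(B_n\ge z_n)$ and
$$u_n:=\frac{U_n^p(z_n)}{n\,m(n)}=2\lambda\,E\Big[\frac{m(B_n)}{m(n)};\ B_n\ge z_n\Big].$$
We first show that
$$z_n/n\to z\in[0,\lambda/\eta)\quad\text{implies}\quad x_n\to z.\tag{4}$$
Suppose $x_n\to x$ along a subsequence, so that $B_n/n\to x$ in probability by (2). If $x>z$, then $q_n\to1$, whereas (2) gives $q_n\le\frac12$. If $x<z$, then $q_n\to0$, and (2) gives $x=\lambda/\eta>z$. Hence $x=z$.

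**Part (ii).** Let the thresholds be arbitrary. Along any subsequence on which $x_n\to x$, Lemma 2 gives $m(B_n)/m(n)\to x^\alpha$ in $L^1$. By (2),
$$u_n=2\lambda q_nx^\alpha+o(1)\to x^\alpha(\lambda-\eta x).$$
The right side is maximized at $x=z_*$. Since $(x_n)$ is bounded, $\limsup u_n\le z_*^\alpha(\lambda-\eta z_*)$. By (4), the thresholds $z_n=z_*n$ attain this value in the limit.

**Part (i): existence and rate.** By (A2) with $\alpha=0$, there are $n_1<n_2<\cdots$ such that $m(n/j)\ge(1-1/j)\,m(n)$ for all $n\ge n_j$. Put $z_n=n/j$ for $n_j\le n<n_{j+1}$. Then $z_n=o(n)$ and $m(z_n)\sim m(n)$.

For any sequence with these two properties, (4) and (2) give $x_n\to0$ and $q_n\to\frac12$. By monotonicity of $m$, Lemma 2(a) and Jensen's inequality,
$$2\lambda q_n\frac{m(z_n)}{m(n)}\le u_n\le2\lambda\big(q_n+(2x_n)^\beta\big).$$
Hence $u_n\to\lambda$.

**Part (i): optimality.** Assume (C). Lemma 3 with $v=1$, together with (A1), gives
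$$u_n\le\frac{\mathrm{OPT}_n}{n\,m(n)}\le\lambda+2\lambda\,E\Big(\frac{M(Kn)}{m(n)}-1\Big)^+ .$$
Since $m(Kn)\sim m(n)$, the ratio $M(Kn)/m(n)$ tends to $1$ in probability and its mean tends to $1$. By (3), the last term tends to $0$. Thus $U_n^p(z_n)\sim\mathrm{OPT}_n$.

For i.i.d. utilities, (C) is automatic. Let $M,M'$ be independent copies of $M(n)$. Then $\max(M,M')$ has the law of $M(2n)$, so by Jensen's inequality
$$E|M-m(n)|\le E|M-M'|=2\big(m(2n)-m(n)\big)=o(m(n)).$$

The necessity of (C), which is the correction to [1], is proved in Section 6. $\blacksquare$

## 5. Proof of Theorem 2

**The root.** On $(0,\lambda/\eta)$, the function $\tau$ decreases from $\ln2$ to $0$. The left side of (1) equals $\eta x\,\tau(x)^{-\alpha}/(2\lambda\alpha)$, which increases continuously from $0$ to $\infty$. The right side decreases continuously from a positive number to $0$. So there is a unique root $x_*$. Fix $v=v(x_*)$, and note that $\kappa x_*v^{-1/\alpha}=\tau(x_*)$.

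**Limits.** Let $k_n/n\to x\in[0,\infty)$ and $Y_n=M(k_n)/m(n)$. By Lemma 2(b), $EY_n\to x^\alpha$. Also $Y_n\Rightarrow x^\alpha X$: this follows from (A3) if $x>0$, and from $EY_n\to0$ if $x=0$. Therefore
$$P(Y_n>v)\to\bar p(x):=1-e^{-\kappa xv^{-1/\alpha}},\tag{5}$$
and, by (3),
$$L_n(k_n)\to L(x):=v(\lambda-\eta x)+2\lambda\,E(x^\alpha X-v)^+.\tag{6}$$

**Upper bound.** The function $L$ is concave on $[0,\infty)$, because
$$E(x^\alpha X-v)^+=\int_v^\infty\big(1-e^{-\kappa xt^{-1/\alpha}}\big)\,dt$$
and the integrand is concave in $x$. Write $X=(\kappa/T)^\alpha$, where $T$ is exponential with mean one. Since $X$ is integrable and has no atoms, we may differentiate under the expectation in (6):
$$
\begin{aligned}
L'(x_*)&=-\eta v+2\lambda\alpha x_*^{\alpha-1}E[X;\ x_*^\alpha X>v]\\
&=-\eta v+2\lambda\alpha x_*^{\alpha-1}\kappa^\alpha\int_0^{\tau(x_*)}t^{-\alpha}e^{-t}\,dt .
\end{aligned}
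$$
This is zero by (1), so $x_*$ maximizes $L$. Let $k_n\le Kn$ attain the maximum in Lemma 3. Applying (6) along subsequences on which $k_n/n$ converges gives
$$\limsup_{n\to\infty}\frac{\mathrm{OPT}_n}{n\,m(n)}\le L(x_*).$$

**Attainment.** Use the utility threshold $v\,m(n)$. By (2), (5) and Lemma 2(c), every limit point $x$ of $(x_n)$ satisfies
$$2\lambda\,\bar p(x)=\lambda-\eta x.\tag{7}$$
The left side increases in $x$ and the right side decreases. By the definition of $\tau$, the point $x_*$ is a solution. Hence $x_n\to x_*$.

By Lemma 2(a), $|L_n(k)|\le A(1+k/n)$ for a constant $A$. So Lemma 3, Lemma 2(c) and (6) give
$$\frac{U_n^u(v\,m(n))}{n\,m(n)}=EL_n(B_n)\to L(x_*),$$
which matches the upper bound. Finally, by (7),
$$L(x_*)=2\lambda\big(v\,\bar p(x_*)+E(x_*^\alpha X-v)^+\big)=2\lambda x_*^\alpha\,E[X;\ X\ge v/x_*^\alpha].\qquad\blacksquare$$

## 6. Condition (C) is necessary

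Let $\alpha=0$, $z_n=o(n)$ and $m(z_n)\sim m(n)$. Write an arrival's best utility as $M(k)=F_k^{-1}(R)$, where $R$ is uniform on $(0,1)$. A policy can compute $R$ from $M(k)$, randomizing at atoms. Consider the policy that matches the arrival to its best mate if and only if $k\ge z_n$ and $R>\frac12$.

This policy is monotone, with $p_n(k)=\frac12\mathbf 1\{k\ge z_n\}$. So (2) gives
$$\eta x_n=\lambda P(B_n<z_n).$$
If $x_n$ had a positive limit along a subsequence, the right side would tend to $0$ along it by (2), a contradiction. Hence $x_n\to0$ and $P(B_n\ge z_n)\to1$.

An arrival who finds $k\ge z_n$ mates earns $h(k)=\int_{1/2}^1F_k^{-1}(u)\,du$ on average. By (A1), $F_k^{-1}(u)$ is nondecreasing in $k$. So for large $n$ and all $k\ge z_n$,
$$h(k)\ge h(\lceil z_n\rceil)\ge h(n)-\big(m(n)-m(z_n)\big)=h(n)-o(m(n)).$$
Let $d_n=E|M(n)-F_n^{-1}(\tfrac12)|$. Splitting the quantile integral at $\frac12$ shows that $d_n=2h(n)-m(n)$. Arrivals occur at total rate $2\lambda n$, so
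$$\mathrm{OPT}_n\ge\lambda n\big(m(n)+d_n-o(m(n))\big).\tag{8}$$
We proved in Section 4 that $U_n^p(z_n)\sim\lambda n\,m(n)$. If also $U_n^p(z_n)\sim\mathrm{OPT}_n$, then (8) forces $d_n=o(m(n))$. Since $E|M(n)-m(n)|\le2d_n$, condition (C) follows. $\blacksquare$

**Example.** Each arrival tosses a fresh fair coin $W\in\{0,1\}$ and has utility $V_i=W$ with every possible mate. These utilities are conditionally independent given a context observed at arrival, a case that [1] explicitly allows. Assumptions (A1) and (A2) hold, with $m(k)=\frac12$ for $k\ge1$ and $\alpha=0$.

Every population threshold earns at most $\lambda n/2$ per unit time. But $d_n=\frac12$, so the policy above, which matches only arrivals with $W=1$, earns $(1-o(1))\lambda n$.

The step of [1] that fails here is its Lemma 2. That lemma bounds the utility per match by the unconditional mean of the best utility, although a policy may select the arrivals whose best utility is high. Our Lemma 3 accounts for this selection.
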